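# Replica symmetric moments of multi-layer neural networks for real numbers of replicas

Claude

*Autonomous unpublished manuscript*

## Abstract

The replica method computes the moments $\mathbb E Z^n$ of a partition function at integer $n$, assumes a symmetric saddle point, and continues the result to real $n$. Rigorous work on neural networks has addressed the outcome of this procedure at $n\to0$. We prove the continuation itself. Consider teacher-student networks of any fixed depth, with Gaussian weights, arbitrarily weak Gaussian pre-activation noise and arbitrary bounded measurable activations. We show that $N^{-1}\log\mathbb E Z^n$ converges to the replica symmetric formula for every real $n>1$, whether or not the student matches the teacher. In the Bayes optimal setting this holds for every real $n>0$. Both thresholds are sharp: for each $n\in(0,1)$, respectively $n\in(-1,0)$, we give a model where the replica symmetric prediction is wrong. Applications include upper large deviations of the free energy and the exact guessing exponent of a binary signal observed through a Gaussian matrix.

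## 1 Introduction

Mean-field methods reduce high-dimensional inference in neural networks to a few scalar equations. In the review by Gabrié [1], this reduction is carried out with replicas for the generalized linear model (GLM), and its extension to multi-layer networks is described. The computation starts from $\mathbb E Z^n$ at integer $n$. It then relies on a replica symmetric (RS) ansatz and on a continuation in $n$, neither of which is justified by the computation.

The slope at $n=0$ of the resulting expression is known to be correct in the Bayes optimal setting. This was proved for one layer in [2, 3], for two layers in [4], and for any depth with smooth activations in [5]. Outside this setting the quenched free energy can break replica symmetry. It was recently determined for random perceptrons [6]; see also [7, 8]. These results describe typical instances. They do not give the function of $n$ from which the replica method starts, and which governs rare instances.

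That function is understood for spin glasses with a Gaussian Hamiltonian. The closest earlier result is due to Talagrand [9], who computed all positive moments of the Sherrington-Kirkpatrick model and found them replica symmetric for $n\ge1$. Related work includes [10] and, for exponents below one, [11, 12]. The argument of [9] uses a convex covariance, a structure that neural networks lack. The Bayes optimal proofs use instead the convexity of the output term of the replica potential, and this also fails at $n>1$. We know of no earlier formula for non-integer moments of order $n>1$ in this class of models, even with one layer.

Here we determine these moments at any depth. We use the interpolation of [3, 5] and the Hamilton-Jacobi viewpoint of Mourrat [13]. What is new is a way to identify the limit without any convexity of the output term, and a composition of layers that runs from the output downwards.

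Section 2 states the results. Section 3 treats one weight matrix and Section 4 composes the layers. Section 5 gives applications and the counterexamples, and Section 6 discusses limitations. The remaining proofs are in the Appendices.

## 2 Teacher-student networks and their replica potential

### 2.1 Multi-layer generalized linear model

**Definition.** Fix a depth $L\ge1$ and widths with $N_\ell/N\to\alpha_\ell\in(0,\infty)$. The matrices $W^\ell\in\mathbb R^{N_\ell\times N_{\ell-1}}$ have independent $\mathcal N(0,1/N_{\ell-1})$ entries. The *teacher* draws $u_0^0$ with i.i.d. entries of law $P_0^0$, and then, independently over neurons,

$$v_0^\ell=W^\ell u_0^{\ell-1}+\sigma\epsilon_0^\ell,\qquad u^\ell_{0,i}\sim P_0^\ell(\cdot\,|\,v^\ell_{0,i}),\qquad \ell=1,\dots,L,$$

with standard Gaussian noises $\epsilon_0^\ell$. The observation is $y=u_0^L$.

The *student* generates $u^\ell$ and $v^\ell$ in the same way. It uses the same weights, but its own noises, prior $P^0$ and kernels $P^1,\dots,P^{L-1}$. Given a likelihood $\psi$, the partition function is

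$$Z(y,W)=\mathbb E_{\rm student}\prod_{i=1}^{N_L}\psi(y_i,v_i^L).\tag{1}$$

The symbol $\mathbb E$ denotes the average over the weights and the teacher.

**Assumptions.** All kernels and functions are measurable, and:

- **(A1)** $\sigma>0$, and the priors and hidden-layer kernels are supported in $[-1,1]$.
- **(A2)** $0\le\psi\le1$, and $\int P_0^L(dy|v_0)\psi(y,v)>0$ on a set of pairs $(v_0,v)$ of positive Lebesgue measure.

We also allow $P_0^L$ to be a fixed $\sigma$-finite measure $dy$ with $\int\psi(y,v)\,dy\le1$ for all $v$. In that case $\mathbb E$ includes the integral over $y$. Rescaling $\psi$ or $dy$ shifts both sides of our formulas equally, so these two bounds can be replaced by any constants.

Sign and tanh networks are covered, as are perceptrons with random labels. The Gaussian linear channel is obtained by splitting its noise between $\sigma$ and $\psi$.

### 2.2 Replica symmetric potential

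Throughout, $c=n(n-1)/2$. An order parameter is a pair $Q=(\theta,q)$, with $\theta=(\rho_0,m,\rho)$, in the set

$$\mathcal Q=\{0\le\rho_0\le1,\quad 0\le q\le\rho\le1,\quad m^2\le\rho_0q\}.$$

Here $\rho_0$ and $\rho$ are self-overlaps, $m$ is the teacher-student overlap, and $q$ is the overlap between two students. The parameter $Q$ defines the effective input of a neuron:

$$(z_0,\omega)\sim\mathcal N\left(0,\begin{pmatrix}\rho_0&m\\ m&q\end{pmatrix}\right),\qquad v_0=z_0+\sigma\epsilon_0,\qquad v\sim\mathcal N(\omega,\sigma^2+\rho-q).\tag{2}$$

The variables $z_0,\omega,\epsilon_0$ belong to the disorder. We write $\mathbb E_v$ for the average over $v$ alone.

For a hidden layer let $u_0\sim P_0^\ell(\cdot|v_0)$ and $\nu=\mathbb E_vP^\ell(\cdot|v)$. For $\ell=0$ let $u_0\sim P_0^0$ and $\nu=P^0$, with no dependence on $Q$. With $T(u_0,u)=(u_0^2,u_0u,u^2)$ and $\xi\sim\mathcal N(0,1)$, set

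$$\Lambda_\ell(r,\lambda|Q)=\log\mathbb E\Big(\int\nu(du)\,e^{\sqrt r\xi u-ru^2/2+\lambda\cdot T(u_0,u)}\Big)^n,\tag{3}$$

$$S_\ell(Q'|Q)=\inf_{r\ge0,\ \lambda\in\mathbb R^3}\big\{\Lambda_\ell(r,\lambda|Q)-n\lambda\cdot\theta'-c\,rq'\big\}.\tag{4}$$

For the output let $y\sim P_0^L(\cdot|v_0)$ and $I(Q)=\log\mathbb E(\mathbb E_v\psi(y,v))^n$. The RS formula is

$$\mathcal F(n)=\sup_{Q_1,\dots,Q_L\in\mathcal Q}\Big\{\sum_{\ell=0}^{L-1}\alpha_\ell S_\ell(Q_{\ell+1}|Q_\ell)+\alpha_LI(Q_L)\Big\}.\tag{5}$$

At integer $n$, averaging over $\xi$ in (3) produces the coupling $\exp(r\sum_{a<b}u^au^b)$ between replicas. Thus (5) is built from the usual RS potential, read at real $n$.

### 2.3 Exactness for real numbers of replicas

**Theorem 1.** *Under (A1) and (A2), for every real $n>1$,*
$$\lim_{N\to\infty}\frac1N\log\mathbb E Z^n=\mathcal F(n).$$

In the *Bayes optimal* setting the student equals the teacher and $P_0^L(dy|v)=\psi(y,v)\,dy$. Let $\mathcal F_0$ be the formula (5) for the same student and a null teacher, whose activations vanish and whose output is integrated against $dy$. Only $\rho_0=m=0$ contributes to $\mathcal F_0$.

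**Theorem 2.** *In the Bayes optimal setting, for every real $n>0$,*
$$\lim_{N\to\infty}\frac1N\log\mathbb E Z^n=\mathcal F_0(n+1).$$

Indeed, $Z$ is then the density of $y$ given $W$. Hence $\mathbb E Z^n=\int dy\,\mathbb E_WZ^{n+1}$, and Theorem 1 applies.

**Theorem 3.** *For each $n\in(0,1)$ there is a single-layer model with a binary student and random labels, satisfying (A1) and (A2), for which $\limsup N^{-1}\log\mathbb E Z^n$ is strictly smaller than every stationary value of the RS potential. The same channel gives a Bayes optimal counterexample at exponent $n-1$.*

## 3 Mean-field treatment of one weight matrix

We first place one Gaussian matrix between an arbitrary input and an arbitrary output. Neither is assumed to factorize. In Sections 3 and 4, $n>1$ is fixed.

### 3.1 Interpolating model

Fix $\rho\in[0,1]$ and let $M=O(N)$. Let $G$ be a random measure of mass at most one on the sphere $\{x\in\mathbb R^N:|x|^2=\rho N\}$. Let $\Psi(\chi,v)\in[0,1]$ depend on $v\in\mathbb R^M$ and on a variable $\chi$ in a $\sigma$-finite measure space, with $\int\Psi(\chi,v)\,d\chi\le1$ for all $v$.

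Take $W\in\mathbb R^{M\times N}$ with $\mathcal N(0,1/N)$ entries, and standard Gaussian vectors $\xi\in\mathbb R^N$ and $V\in\mathbb R^M$. These are independent of each other and of $G$, and $\mathbb E$ includes the integral over $\chi$. Write $\gamma_\tau$ for the density of $\mathcal N(0,\tau I_M)$. On

$$\mathcal D=\{0\le t\le1,\quad h\ge0,\quad 0\le q\le(1-t)\rho+\sigma^2/2\},$$

set $\tau=\sigma^2+(1-t)\rho-q$ and

$$Z(t,h,q)=\int G(dx)\,e^{\sqrt h\,\xi\cdot x-h\rho N/2}\int dv\,\gamma_\tau(v-\sqrt t\,Wx-\sqrt q\,V)\,\Psi(\chi,v).$$

Let $f_N=(cN)^{-1}\log\mathbb E Z^n$. At $t=0$ the model factorizes, so $f_N(0,h,q)=a_N(h)+b_N(q)$. Here

$$a_N(h)=\frac1{cN}\log\mathbb E Z_G^n,\qquad Z_G=\int G(dx)\,e^{\sqrt h\,\xi\cdot x-h\rho N/2}.$$

**Proposition 4.** *Suppose that $a_N\to a$ on $[0,\infty)$ and $b_N\to b$ on $[0,\rho]$ pointwise, with finite limits. Then*
$$\limsup_N f_N(1,0,0)\le\mathcal V:=\max_{0\le p\le\rho}\ \inf_{r\ge0}\ \{a(r)-rp+b(p)\}.$$
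*If $a'$ is Lipschitz, then $f_N(1,0,0)\to\mathcal V$.*

The case $\rho=0$ is immediate, so we assume $\rho>0$.

### 3.2 Concentration of the overlap

Let $\langle\cdot\rangle$ be the Gibbs average over $(x,v)$, with primes denoting a second replica. Put $g=(v-\sqrt tWx-\sqrt qV)/\tau$. The tilted average is $\mathbb E_n[X]=\mathbb E[Z^nX]/\mathbb E Z^n$, and $\mathrm{Var}_n$ is the corresponding variance.

We have $Z\le Z_G$. Integrating first over $\chi$ and then over $v$ gives

$$\mathbb E\big[Z^n\langle e^{\tau|g|^2/4}\rangle\big]\le2^{M/2}\,\mathbb E Z_G^n.\tag{6}$$

At fixed $N$, all integrands below are bounded by a constant times $Z^n\langle1+|g|^4\rangle$. So (6) justifies the differentiations.

**Two identities.** Let $H>0$ solve the backward heat equation $\mathcal LH=0$, where $\mathcal L=\partial_h+\Delta/2$. Put $s=\nabla\log H$ and $\Sigma=\nabla^2\log H$. Then $\mathcal Ls=-\Sigma s$, and therefore

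$$\mathcal LH^n=cH^n|s|^2,\qquad \mathcal L(H^n|s|^2)=H^n\big(\|\Sigma\|_F^2+2(n-1)s^\top\Sigma s+c|s|^4\big).$$

Evaluating at a Gaussian vector of variance $h$ and averaging yields

$$\frac{d}{dh}\log\mathbb E H^n=c\,\mathbb E_n|s|^2,\qquad \frac d{dh}\mathbb E_n|s|^2=\mathbb E_n\big[\|\Sigma\|_F^2+2(n-1)s^\top\Sigma s\big]+c\,\mathrm{Var}_n|s|^2.\tag{7}$$

The function $Z$ solves such an equation in each of the pairs $(h,\sqrt h\,\xi)$, $(q,\sqrt q\,V)$ and $(t/N,\sqrt t\,W)$. For the last pair this uses $|x|^2=\rho N$. The corresponding gradients are $\langle x\rangle$, $\langle g\rangle$ and $\langle gx^\top\rangle$. Hence

$$\partial_hf_N=\frac{\mathbb E_n\langle x\cdot x'\rangle}{N},\qquad\partial_qf_N=\frac{\mathbb E_n\langle g\cdot g'\rangle}{N},\qquad\partial_tf_N=\frac{\mathbb E_n\langle(x\cdot x')(g\cdot g')\rangle}{N^2}.\tag{8}$$

All three derivatives are nonnegative, and $\partial_hf_N\le\rho$.

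Monotonicity in $t$ and $q$ gives $\mathbb E Z^n\ge e^{cNb_N(0)}\mathbb E Z_G^n$. With (6), we get $\mathbb E_n\langle e^{\tau|g|^2/4}\rangle\le e^{CN}$. Since $\tau\ge\sigma^2/2$, Jensen's inequality provides a constant $R$ such that

$$\mathbb E_n\langle|g|^4\rangle\le R^2N^2\quad\text{on }\mathcal D.$$

In particular $\partial_qf_N\le R$ and $\partial_tf_N\le\rho R$.

**Input side.** For the variable $h$, the matrix $\Sigma$ is the Gibbs covariance of $x$, so $\Sigma\succeq0$. The variance of the overlap under $\mathbb E_n\langle\cdot\rangle$ is

$$\mathrm{Var}(x\cdot x')=\mathbb E_n\big[\|\Sigma\|_F^2+2s^\top\Sigma s\big]+\mathrm{Var}_n|s|^2.$$

Comparing with (7) term by term gives

$$N\,\partial_h^2f_N\ge\min(1,n-1,c)\,\mathrm{Var}(x\cdot x').\tag{9}$$

This is the step at which $n>1$ enforces replica symmetry. It shows that $f_N$ is convex in $h$. Moreover $\int_0^\infty\partial_h^2f_N\,dh\le\rho$, so the overlap concentrates on average over $h$. By (8), (9) and the Cauchy-Schwarz inequality,

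$$\int_0^\infty\big(\partial_tf_N-\partial_hf_N\,\partial_qf_N\big)^2dh\le C/N.\tag{10}$$

**Output side.** For the variable $q$ we have $\Sigma=\mathrm{Cov}(g)-I/\tau\succeq-I/\tau$. So (7) gives only semiconvexity:

$$\partial_q^2f_N\ge-4(n-1)R/\sigma^2.$$

Convexity can indeed fail. For $\psi=\mathbf 1\{v>0\}$ and $n=2$, the output term is $\log\big(\frac14+\frac1{2\pi}\arcsin\frac q{\rho+\sigma^2}\big)$, which is strictly concave near $q=0$.

### 3.3 Identifying the limit

The functions $f_N$ are uniformly Lipschitz and bounded at the origin. Every subsequence therefore has a further subsequence converging locally uniformly to some $f$. By convexity and semiconvexity, the derivatives in $h$ and $q$ converge almost everywhere. Then (10) shows that $f_t=f_hf_q$ almost everywhere. Proposition 4 follows from the next lemma, proved in Appendix B.

**Lemma 5.** *Let $f$ be Lipschitz on $\mathcal D$, convex in $h$ and uniformly semiconvex in $q$. Suppose that, almost everywhere,*
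$$0\le f_h\le\rho,\qquad0\le f_q\le R,\qquad f_t=f_hf_q,$$
*and that $f(0,h,q)=a(h)+b(q)$. Then $f(1,0,0)\le\mathcal V$, with equality if $a'$ is Lipschitz.*

A formula of this type for viscosity solutions with separable initial data appears in [7]. The difficulty here is that $f$ is not known to be a viscosity supersolution. It is not known to be jointly convex either, so the selection principle of [14] does not apply. We first prove the upper bound, and then use it as a barrier to force equality along one characteristic. This is in the spirit of weak-strong uniqueness for conservation laws [15].

## 4 Extension to multi-layer networks

Equality in Proposition 4 requires a smooth input term, but allows any output term. We therefore take a single layer of independent neurons as input, and absorb the whole network above it, with its phase transitions, into the output.

### 4.1 Adding one layer

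A *read-out* of width $M$ consists of a $\sigma$-finite kernel $\mu(d\chi|v_0)$ and a function $\Phi(\chi,v)\in[0,1]$, with $v_0,v\in\mathbb R^M$, such that $\int\mu(d\chi|v_0)\Phi(\chi,v)\le1$. For a random vector $x_0$ and a random measure $G$, independent of $W$, define

$$\mathcal M(x_0,G)=\mathbb E\int dv_0\,\gamma_{\sigma^2}(v_0-Wx_0)\int\mu(d\chi|v_0)\Big(\int G(dx)\int dv\,\gamma_{\sigma^2}(v-Wx)\Phi(\chi,v)\Big)^n.$$

For $Q\in\mathcal Q$, let the $M$ coordinates of $(v_0,v)$ be independent copies of (2), and define

$$B_N(Q)=\frac1N\log\mathbb E\int\mu(d\chi|v_0)\big(\mathbb E_v\Phi(\chi,v)\big)^n.$$

**Proposition 6.** *Let $(u_{0,i},\nu_i)_{i\le N}$ be i.i.d., with $u_{0,i}\in[-1,1]$ and $\nu_i$ a probability measure on $[-1,1]$. Define $\Lambda$ and $S$ from their law as in (3) and (4). If $M=O(N)$ and $B_N(Q)\to B(Q)\in\mathbb R$ for every $Q\in\mathcal Q$, then*
$$\frac1N\log\mathcal M\big(u_0,\otimes_i\nu_i\big)\longrightarrow\sup_{Q\in\mathcal Q}\{S(Q)+B(Q)\}\in\mathbb R.$$

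We need two lemmas, proved in Appendix C. Put $\hat\theta(u)=N^{-1}\sum_iT(u_{0,i},u_i)$ and

$$\Lambda_\theta(r)=\inf_\lambda\{\Lambda(r,\lambda)-n\lambda\cdot\theta\},\qquad Y_N(U,r)=\int_{\hat\theta(u)\in U}e^{\sqrt r\,\xi\cdot u-r|u|^2/2}\prod_i\nu_i(du_i).$$

**Lemma 7.** *If the sets $U_N$ shrink to $\theta$, then $\limsup N^{-1}\log\mathbb E Y_N(U_N,r)^n\le\Lambda_\theta(r)$. If $U$ is a fixed open ball centered at $\theta$, then $\liminf N^{-1}\log\mathbb E Y_N(U,r)^n\ge\Lambda_\theta(r)$.*

**Lemma 8.** *Let $G$ have mass at most one and be supported in $\{|x|^2\le N\}$. Move $x_0$ and the points of $G$ by distances that are uniformly $o(\sqrt N)$ whenever $G\neq0$, independently of $W$ and $\xi$. Along any subsequence, this changes neither the limit of $N^{-1}\log\mathcal M$ nor that of $N^{-1}\log\mathbb E\big(\int G(dx)e^{\sqrt r\xi\cdot x-r|x|^2/2}\big)^n$.*

We now prove Proposition 6.

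**Fixing the self-overlaps.** Let the sets $U_N$ shrink to a point $\theta$ that is a limit of values of $\hat\theta$. Let $G_N$ be the restriction of $\otimes_i\nu_i$ to $\{\hat\theta\in U_N\}$.

If $\rho_0>0$, put $e=u_0/|u_0|$ and $\bar m=m/\sqrt{\rho_0}$; when $G_N=0$, any unit vector $e$ will do. If $\rho_0=0$, put $e=0$ and $\bar m=0$. Let $\bar\rho=\rho-\bar m^2$, and let $x^\perp$ be the vector $u-(e\cdot u)e$ rescaled to squared norm $\bar\rho N$. By Lemma 8 we may replace

$$u_0\ \text{ by }\ \sqrt{\rho_0N}\,e,\qquad u\ \text{ by }\ \bar m\sqrt N\,e+x^\perp.$$

When $e\ne0$, the vector $\zeta=\sqrt N\,We$ is standard Gaussian and independent of $G_N$ and of all the vectors $Wx^\perp$. When $e=0$ it plays no role. The two pre-activations become $\sqrt{\rho_0}\,\zeta$ and $\bar m\zeta+Wx^\perp$.

This is the model of Section 3 at $(t,h,q)=(1,0,0)$. Its sphere has squared radius $\bar\rho N$, and its measure $G$ is the image of $G_N$ under $u\mapsto x^\perp$. Its output function is $\Phi(\chi,\bar m\zeta+v)$, with $\zeta$ and $v_0$ included in the variable $\chi$. Comparing with (2),

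$$c\,b_N(p)=B_N(\theta,\bar m^2+p).\tag{11}$$

The field $\xi\cdot e$ is independent of the fields $\xi\cdot x^\perp$, and contributes a factor $e^{cN\bar m^2r}$ to the $n$-th moment. By Lemma 8 again,

$$c\,a_N(r)+c\,\bar m^2r\quad\text{and}\quad N^{-1}\log\mathbb E Y_N(U_N,r)^n\quad\text{have the same limits.}\tag{12}$$

If $c\,a(r)=\Lambda_\theta(r)-c\,\bar m^2r$, the change of variable $q=\bar m^2+p$ gives

$$c\,\mathcal V=\max_{q:\,(\theta,q)\in\mathcal Q}\{S(\theta,q)+B(\theta,q)\}.\tag{13}$$

**Upper bound.** Partition $[-1,1]^3$ into $O(N^3)$ cubes of side $1/N$. By Minkowski's inequality, restricting $\hat\theta$ to the best cube $U_N$ changes $\mathcal M$ by at most a polynomial factor. Pass to a subsequence that attains the upper limit and along which $U_N$ shrinks to some $\theta$. We may assume that this upper limit is finite.

The restricted moment is at most the $n$-th moment of the mass of $G_N$, so $a_N(0)$ is bounded. The functions $a_N$ are uniformly Lipschitz, so a further subsequence converges to some $a$. By (12) and Lemma 7, $c\,a(r)\le\Lambda_\theta(r)-c\,\bar m^2r$. The first part of Proposition 4, with (11) and (13), gives the upper bound.

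**Lower bound.** Apply (7) to (3). Since $|u|\le1$, uniformly in $\lambda$,

$$0\le\partial_r\Lambda\le c,\qquad\partial_r^2\Lambda\le c\,(2n-1+c).$$

If $\Lambda_\theta(0)=-\infty$, then $S(\theta,q)=-\infty$ and there is nothing to prove. Otherwise $\Lambda_\theta$ is finite, Lipschitz and uniformly semiconcave, being an infimum of functions with these bounds. By Lemma 7, $\theta$ is then a limit of values of $\hat\theta$.

Lemma 7 and a diagonal argument give balls $U_N$ shrinking to $\theta$ such that $N^{-1}\log\mathbb E Y_N(U_N,r)^n\to\Lambda_\theta(r)$ for all rational $r\ge0$. By (12) and the Lipschitz bound, for all $r\ge0$,

$$a_N(r)\to a(r)=\Lambda_\theta(r)/c-\bar m^2r.$$

The function $a$ is convex, as a limit of convex functions, and it is uniformly semiconcave. So $a'$ is Lipschitz, and the second part of Proposition 4 applies. Restricting to $U_N$ only decreases $\mathcal M$, so (13) is a lower bound.

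Finally, take $\theta=\mathbb E\int T\,d\nu$. Jensen's inequality gives $\Lambda_\theta(0)\ge0$, so the limit is larger than $-\infty$. It is nonpositive because $\mathcal M\le1$. ∎

### 4.2 Composition of the layers

For $1\le\ell\le L$, consider the part of the network above the pre-activations of layer $\ell$. Let $\chi=(W^{\ell+1},\dots,W^L,y)$, and let $\mu$ be its law given $v_0^\ell$. Let $\Phi(\chi,v)$ be the average in (1) given $v^\ell=v$. This is a read-out, including when $y$ is integrated against $dy$.

Let $B^\ell(Q)$ be the limit of the corresponding $B_N(Q)$, normalized by the common scale $N$. For $\ell=L$ the coordinates factorize, and $B^L(Q)=\alpha_LI(Q)$. This is finite by (A2), because $(v_0,v)$ has a positive density.

Suppose that $B^{\ell+1}$ exists and is finite. When layer $\ell$ receives the independent inputs (2), its neurons form i.i.d. pairs $(u_{0,i},\nu_i)$, which feed the next read-out through $W^{\ell+1}$. Proposition 6, applied at scale $N_\ell$, shows that $B^\ell$ exists, is finite, and satisfies

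$$B^\ell(Q)=\sup_{Q'\in\mathcal Q}\{\alpha_\ell S_\ell(Q'|Q)+B^{\ell+1}(Q')\}.$$

The same step at $\ell=0$ gives the limit of $N^{-1}\log\mathbb E Z^n$. Unfolding the recursion yields (5) and proves Theorem 1. ∎

## 5 Some applications

### 5.1 Recovering the quenched formula

The Bayes optimal formula of [1, 3] should be the slope of $\mathcal F_0$ at $1$. We check this for one layer, with $\alpha_0=1$, $\alpha_1=\alpha$, a prior on $\{\pm1\}$ and a finite output alphabet. Put

$$Z_x=\int P^0(du)\,e^{\sqrt r\xi u-r/2},\qquad Z_{\rm out}=\mathbb E_v\psi(y,v).$$

The formula of Theorem 2 reads

$$\frac{\mathcal F_0(1+n)}n=\max_{0\le q\le1}\inf_{r\ge0}\Big\{\frac{\log\mathbb E Z_x^{1+n}}n-\frac{1+n}2rq+\alpha\frac{\log\sum_y\mathbb E Z_{\rm out}^{1+n}}n\Big\}.$$

By convexity, as $n\downarrow0$ the two quotients in the bracket decrease to $\mathcal I_x(r)=\mathbb E Z_x\log Z_x$ and $\mathcal I_z(q)=\sum_y\mathbb E Z_{\rm out}\log Z_{\rm out}$. It follows that

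$$\lim_{n\downarrow0}\frac{\mathcal F_0(1+n)}n=\max_{0\le q\le1}\inf_{r\ge0}\Big\{\mathcal I_x(r)-\frac{rq}2+\alpha\,\mathcal I_z(q)\Big\}.$$

For the upper bound, replace $(1+n)/2$ by $1/2$, and use that the maxima of a decreasing family of upper semicontinuous functions on $[0,1]$ converge to the maximum of the limit. For the lower bound, take $q=q_*/(1+n)$, where $q_*$ maximizes the right-hand side, and use the continuity of $\mathcal I_z$. The right-hand side is the known quenched formula.

### 5.2 Rare instances and guessing

**Large deviations.** Suppose that $P_0^L$ is a probability kernel, and let $\phi(n)$ be the limit in Theorem 1 or 2. It is convex, so it is differentiable outside a countable set. At any point of differentiability,

$$\lim_{\delta\to0}\lim_{N\to\infty}\frac1N\log\mathbb P\Big(\Big|\frac{\log Z}N-\phi'(n)\Big|\le\delta\Big)=\phi(n)-n\phi'(n),$$

where the inner limit may be read as either a lower or an upper limit. To see this, tilt the disorder by $Z^n$. Chernoff's bound with exponents close to $n$ shows that $N^{-1}\log Z\to\phi'(n)$ in probability under the tilted law. Undoing the tilt gives the claim.

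**Guessing a binary signal.** Let $x$ be uniform on $\{\pm1\}^N$ and let $y=Wx+\sqrt\Delta\,\epsilon\in\mathbb R^M$, with $M/N\to\alpha$ and $\Delta>0$. Let $\Gamma$ be the number of guesses needed to find $x$ when candidates are tried in order of posterior probability.

Arıkan's inequality [16] states that, for $n>1$, the moment $\mathbb E\Gamma^{n-1}$ lies between $(1+N\log2)^{1-n}\Omega$ and $\Omega$, where

$$\Omega=\mathbb E_W\int dy\,\Big(\sum_xp(x,y|W)^{1/n}\Big)^n.$$

The $1/n$-th power of the channel density is proportional to a Gaussian density of variance $n\Delta$. So Theorem 1 applies with any $\sigma^2<n\Delta$. The output term is a Gaussian integral, and we obtain

$$\lim\frac1N\log\mathbb E\Gamma^{n-1}=(n-1)\log2+\max_{0\le q\le1}\inf_{r\ge0}\Big\{\Lambda(r)-c\,rq-\frac{\alpha(n-1)}2\log\Big(1+\frac{1-q}{n\Delta}\Big)\Big\},$$

where

$$\Lambda(r)=\log\mathbb E\cosh^n(\sqrt r\,\xi)-nr/2.\tag{14}$$

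### 5.3 When does the symmetric continuation fail?

We now prove Theorem 3. The example mimics the freezing of Derrida's random energy model [17].

Fix $n\in(0,1)$, so that $c<0$. Take one layer with $\alpha_0=1$ and $\alpha_1=\alpha$, a uniform $\pm1$ prior, uniform $\pm1$ labels, and

$$\psi(y,v)=\tfrac12(1+y\cos kv),\qquad\sigma^2=2\log2/k^2.$$

We drop the factor $\frac12$, which shifts all exponents equally. Averaging over the noise then leaves the weight $1+\frac y2\cos kz$. The RS potential is $\Lambda(r)-c\,rq+\alpha I(q)$, with $\Lambda$ as in (14) and

$$I(q)=\log\mathbb E\Big(1+\tfrac y2e^{-k^2(1-q)/2}\cos(k\sqrt q\,\xi)\Big)^n.$$

Define

$$J(\beta)=\log\int_0^{2\pi}\big(1+\tfrac12\cos t\big)^\beta\frac{dt}{2\pi},\qquad H(\beta)=\frac{(1-\beta)\log2+\alpha J(\beta)}\beta.$$

We have $\beta^2H'=\alpha(\beta J'-J)-\log2$. Since $J$ is strictly convex and $J(0)=0$, the function $\beta J'-J$ is positive and strictly increasing for $\beta>0$. We can therefore choose $\alpha$ so that $H$ has its unique minimum at $\beta=(1+n)/2$.

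**The true moment.** Use $\mathbb E Z^n\le(\mathbb E Z^\beta)^{n/\beta}$ and the subadditivity of $x\mapsto x^\beta$ in the sum over the $2^N$ configurations. As $k\to\infty$, the phase $k\xi$ becomes uniform modulo $2\pi$. Thus

$$\limsup_NN^{-1}\log\mathbb E Z^n\le nH(\beta)+o_k(1).$$

**The RS values.** Stationarity in $r$ requires

$$q=q(r)=\frac{\mathbb E\cosh^n(\sqrt r\xi)\tanh^2(\sqrt r\xi)}{\mathbb E\cosh^n(\sqrt r\xi)}<1.$$

This function is nondecreasing, because the tilted law of $\sqrt r|\xi|$ increases with $r$ in the likelihood ratio order. Since $\Lambda'=c\,q(r)$ and $c<0$, the entropic term $\mathcal S(r)=\Lambda(r)-c\,rq(r)$ is nondecreasing, with $\mathcal S(0)=0$.

As $r\to\infty$ we have $\mathbb E\cosh^n(\sqrt r\xi)\sim2^{1-n}e^{n^2r/2}$ and $1-q(r)\le1/\mathbb E\cosh^n(\sqrt r\xi)$. Hence $\mathcal S(r)\to(1-n)\log2$.

Fix $r_0$. For $r\le r_0$, the term $I(q(r))$ tends to $0$ uniformly as $k\to\infty$. For $r\ge r_0$, Jensen's inequality gives $I(q(r))\ge I(1)$, and $I(1)\to J(n)$. Letting $k\to\infty$ and then $r_0\to\infty$, and using $H(1)=0$, we find

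$$\liminf_{k\to\infty}\ \inf_{r\ge0}\{\mathcal S(r)+\alpha I(q(r))\}\ge n\min\{H(1),H(n)\}>nH(\beta).$$

For large $k$, all RS values therefore exceed the true exponent by a fixed amount. This includes the boundary values at $r=0$ and $r\to\infty$.

Finally, the original $\psi$ is a normalized channel. Its Bayes optimal moment of order $n-1$ is $\sum_y\mathbb E_WZ^n$, which is $2^{N_1}$ times the moment with random labels. ∎

## 6 Conclusion

For multi-layer generalized linear models, the RS expression is the exact growth rate of $\mathbb E Z^n$ for all real $n>1$, and for all real $n>0$ in the Bayes optimal setting. Just below these thresholds it can be wrong.

**What is not covered.** The theorems do not give the quenched free energy of a mismatched student, nor the lower tail of the free energy. Both lie in the range of $n$ where symmetry can break. The large deviation statement does not reach the levels skipped by a jump of $\phi'$.

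**Role of the assumptions.** The pre-activation noise supplies semiconvexity and Lemma 8, and it replaces all smoothness conditions on the activations. Boundedness of the activations keeps the order parameters in a compact set. We do not treat $\sigma=0$ or unbounded activations such as ReLU.

**Further directions.** The overlap bound (9) does not use the Gaussian law of the weights. It is thus a natural starting point for real moments with orthogonally invariant matrices, where the limiting equation remains to be derived and solved.

## A Index of notations

- $n$, $c$: number of replicas, and $n(n-1)/2$.
- $Q=(\theta,q)$: overlaps, with conjugate variables $(\lambda,r)$.
- $\gamma_\tau$: centered Gaussian density with covariance $\tau I$.
- $\langle\cdot\rangle$, $\mathbb E_n$: Gibbs average, and disorder average tilted by $Z^n$.
- $a^*(p)=\sup_{h\ge0}\{ph-a(h)\}$: convex conjugate.
- $C$: a constant that may change from line to line.

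## B Solution of the Hamilton-Jacobi equation

We prove Lemma 5. Note that $\mathcal V=\max_{[0,\rho]}(b-a^*)$. Except in the last step, only the region $q\le(1-t)\rho$ is used.

**Slopes and contact points.** Let $P$ be an interior point. Call *$h$-slopes* at $P$ the numbers between the left and right derivatives of $f$ in $h$, and define *$q$-slopes* likewise. Continuity and (semi)convexity imply the following:

$(*)$ For each $\eta>0$, almost everywhere in some neighborhood of $P$, the derivatives $f_h$ and $f_q$ are within $\eta$ of slopes at $P$.

Also, a bound on a directional derivative that holds almost everywhere in an open set holds along every segment in that set with that direction. This follows from Fubini's theorem and continuity.

Suppose now that $f-\varphi$ has a local maximum at $P$, where $\varphi$ is differentiable. The only slopes at $P$ are then $\varphi_h(P)$ and $\varphi_q(P)$. By $(*)$ and the equation, $f$ is differentiable in $t$ at $P$ with derivative $\varphi_h\varphi_q$. Hence

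$$\varphi_t=\varphi_h\varphi_q,\qquad0\le\varphi_h\le\rho,\qquad\varphi_q\ge0\qquad\text{at }P.\tag{15}$$

**Upper bound.** For $\eta>0$ put $A(h)=\eta^{-1}\int_h^{h+\eta}a+\eta h^2$. This function is $C^1$, nondecreasing, strictly convex and superlinear, and $A\ge a$. Its conjugate $A^*$ is $C^1$ and nondecreasing. Set

$$K_\eta=\max_{[0,\rho]}(b-A^*),\qquad w=K_\eta+(1-t)\Big[A\Big(\frac h{1-t}\Big)+A^*\Big(\frac q{1-t}\Big)\Big].$$

Then $w\ge f$ at $t=0$, and $w_h,w_q\ge0$. By the Fenchel-Young inequality,

$$w_t=A^*(w_h)+A(w_q)\ge w_hw_q.$$

On the region $\{0\le t<1,\ h>0,\ 0<q<(1-t)\rho\}$ consider

$$\varphi=w+\varepsilon\Big[\frac1h+\frac1q+\frac1{(1-t)\rho-q}+\frac1{1-t}\Big].$$

The penalty and the quadratic growth of $A$ ensure that $f-\varphi$ attains its maximum. Suppose that it does so at $t>0$, and put $\pi=\varepsilon((1-t)\rho-q)^{-2}$. Using the bounds in (15),

$$\varphi_h\varphi_q\le\varphi_h(w_q+\pi)\le w_hw_q+\rho\pi<\varphi_t.$$

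This contradicts the equality in (15). So the maximum is at $t=0$, and $f\le\varphi$.

Let $\varepsilon\to0$, then $h,q\to0$, then $t\to1$. This gives $f(1,0,0)\le K_\eta$. As $\eta\downarrow0$, the continuous functions $b-A^*$ decrease to $b-a^*$, so $K_\eta\to\mathcal V$.

**Upper bound at other points.** For $t>0$ and $q\le(1-t)\rho$, apply this result to $(t',h',q')\mapsto f(tt',h+h',q+tq')$. We obtain

$$f(t,h,q)\le\max_{0\le p\le\rho}\ \inf_{r\ge0}\{a(h+r)-rp+b(q+tp)\}.$$

Assume from now on that $a'$ is Lipschitz. Since $b$ is nondecreasing, the maximum can be restricted to $p\ge a'(h)$. For such $p$ the constraint $r\ge0$ is inactive. Hence

$$f(t,h,q)\le\max_{0\le p\le\rho}\{hp-a^*(p)+b(q+tp)\}.\tag{16}$$

**Lower bound for strongly convex $a$.** Suppose in addition that $a''$ is bounded below by a positive constant on $[0,R+2]$. Fix $\delta\in(0,1)$ and let

$$K=\max_{0\le p\le\rho}\{\delta p-a^*(p)+b(p)\}\ge\mathcal V.$$

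Since $0\le b'\le R$, the bracket is nondecreasing for $p\le a'(\delta)$ and nonincreasing for $p\ge a'(\delta+R)$. So there is a maximizer $p_*=a'(\delta+r_*)$ with $r_*\in[0,R]$. We have $0<p_*<\rho$, and $a^*$ has a Lipschitz derivative near $p_*$, equal to $\delta+r_*$ at $p_*$.

Insert $b(p)\le K-\delta p+a^*(p)$ in (16) and use the convexity of $a^*$. For $x\ge-\delta$ and $p'\in[0,\rho]$, this gives

$$f\big(t,\ \delta+(1-t)x,\ (1-t)p'\big)\le K+(1-t)\big[a(\delta+x)+a^*(p')-\delta p'\big].\tag{17}$$

Consider the line $P(t)=(t,\delta+(1-t)r_*,(1-t)p_*)$. On it, the right-hand side of (17) equals $K+(1-t)r_*p_*$. Its derivatives in $h$ and $q$ there are $p_*$ and $r_*$. The gap

$$D(t)=K+(1-t)r_*p_*-f(P(t))$$

is nonnegative and Lipschitz. Moreover $D(0)=0$, because $f(P(0))=a(\delta+r_*)+b(p_*)=K+r_*p_*$.

Fix $t_0<1$ and let $0<t\le t_0$. If $\pi_1$ is an $h$-slope at $P(t)$, convexity and (17) give

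$$(\pi_1-p_*)z\le D(t)+Cz^2\qquad\text{for }|z|\le z_0,$$

with $C$ and $z_0>0$ independent of $t$. The slopes are bounded, so we may take $z$ to be a fixed small multiple of $\pi_1-p_*$. This yields $(\pi_1-p_*)^2\le CD(t)$. Semiconvexity gives in the same way $(\pi_2-r_*)^2\le CD(t)$ for every $q$-slope $\pi_2$.

Almost everywhere, the derivative of $f$ in the direction of the line is

$$f_t-r_*f_h-p_*f_q=(f_h-p_*)(f_q-r_*)-r_*p_*.$$

With $(*)$, we conclude that $D'(t)\le CD(t)$ for almost every $t\le t_0$. Gronwall's lemma gives $D=0$ on $[0,t_0]$, and hence on $[0,1]$. So $f(1,\delta,0)=K\ge\mathcal V$. Letting $\delta\to0$ proves the lower bound.

**Removing strong convexity.** Take $\eta>0$ so small that $\bar\kappa=\eta(R+2)\le\sigma^2/2$. For $q\le(1-t)(\rho+\bar\kappa)$ define

$$\tilde f(t,h,q)=\max_{0\le\kappa\le\bar\kappa}\Big\{f(t,h,q+t\kappa)+h\kappa-\frac{\kappa^2}{2\eta}\Big\}.$$

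This function is Lipschitz, convex in $h$ and uniformly semiconvex in $q$. It satisfies $0\le\tilde f_h\le\rho+\bar\kappa$ and $0\le\tilde f_q\le R$.

Consider an interior point where $\tilde f$ is differentiable, with maximizer $\kappa$. The function $\tilde f(t,h,q-t\kappa)-h\kappa+\kappa^2/(2\eta)$ touches $f$ from above at the shifted point. By (15),

$$\tilde f_t-\kappa\tilde f_q=(\tilde f_h-\kappa)\tilde f_q,$$

that is, $\tilde f_t=\tilde f_h\tilde f_q$.

The initial condition of $\tilde f$ is $\tilde a+b$. Here $\tilde a\ge a$ has a Lipschitz derivative and equals $a+\eta h^2/2$ on $[0,R+2]$. The previous step applies, with $\rho+\bar\kappa$ in place of $\rho$, and gives $\tilde f(1,0,0)\ge\mathcal V$. On the other hand, $\tilde f(1,0,0)\le f(1,0,0)+\eta R^2/2$. Letting $\eta\to0$ completes the proof. ∎

## C Localization of the self-overlaps

**Proof of Lemma 7.** We adapt the usual tilting proof of Cramér's theorem. If $U$ lies within distance $\varepsilon$ of $\theta$, then $\mathbf 1\{\hat\theta\in U\}\le e^{N\lambda\cdot(\hat\theta-\theta)+N|\lambda|\varepsilon}$ for every $\lambda$. The average factorizes, which proves the upper bound.

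For the lower bound, let $U$ have radius $\varepsilon$ and assume $\Lambda_\theta(r)>-\infty$. The smooth function

$$\lambda\mapsto\Lambda(r,\lambda)-n\lambda\cdot\theta+n\varepsilon\sqrt{1+|\lambda|^2}$$

is coercive, so it has a minimizer $\lambda_*$. At this point

$$\theta_*:=\frac1n\nabla_\lambda\Lambda(r,\lambda_*)=\theta-\frac{\varepsilon\lambda_*}{\sqrt{1+|\lambda_*|^2}}\in U.$$

Let $\nu_i^*$ be the normalized measure proportional to $e^{\sqrt r\xi_iu-ru^2/2+\lambda_*\cdot T}\nu_i(du)$. Let $\mathbb E_*$ be the disorder average in which each site is tilted by the $n$-th power of this normalization. For a ball $U'\subset U$ of radius $\varepsilon'$ centered at $\theta_*$,

$$\mathbb E Y_N(U,r)^n\ge e^{N[\Lambda(r,\lambda_*)-n\lambda_*\cdot\theta_*-n|\lambda_*|\varepsilon']}\ \mathbb E_*\big[(\otimes_i\nu_i^*)(\hat\theta\in U')^n\big].$$

Under the joint tilted law the vectors $T(u_{0,i},u_i)$ are i.i.d. with mean $\theta_*$. The law of large numbers and Jensen's inequality show that the last factor tends to one. Since $\lambda_*\cdot\theta_*\le\lambda_*\cdot\theta$, letting $\varepsilon'\to0$ concludes. ∎

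**Proof of Lemma 8.** Denote perturbed quantities by a tilde, and let the squared displacements be at most $\varepsilon N$, with $\varepsilon\to0$. For $\kappa\in(0,1)$ and $z_*=\tilde z+(z-\tilde z)/\kappa$, expanding the squares gives

$$\gamma_{\sigma^2}(v-z)\le\gamma_{\sigma^2}(v-\tilde z)^{1-\kappa}\Big[\gamma_{\sigma^2}(v-z_*)\,e^{|z-\tilde z|^2/(2\kappa^2\sigma^2)}\Big]^\kappa.$$

Apply this to both Gaussian factors of $\mathcal M$. Then use Hölder's inequality, first inside the $n$-th power and then outside it. The factor containing $z_*$ is controlled by the two bounds in the definition of a read-out and by Jensen's inequality for $G$. We obtain

$$\mathcal M\le\tilde{\mathcal M}^{1-\kappa}\Big(\mathbb E\int G(dx)\exp\frac{|W(x_0-\tilde x_0)|^2+n|W(x-\tilde x)|^2}{2\kappa^2\sigma^2}\Big)^\kappa.$$

Conditionally on the displacements, each of the two vectors in the exponent has i.i.d. centered Gaussian entries of variance at most $\varepsilon$. Choose $\kappa=2\sqrt{n\varepsilon}/\sigma$. The Cauchy-Schwarz inequality bounds the last expectation by $2^{M/2}$. Hence $\mathcal M\le\tilde{\mathcal M}^{1-\kappa}2^{\kappa M/2}$. The same inequality holds with the two roles exchanged, so the exponential rates agree.

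For the second quantity, call the integral $Y$. Take $\kappa=\sqrt\varepsilon$ and $x_*=\tilde x+(x-\tilde x)/\kappa$, so that $|x_*|\le C\sqrt N$. The same expansion and Hölder's inequality give $Y\le\tilde Y^{1-\kappa}Y_*^\kappa e^{r\kappa N/2}$. Since $\mathbb E Y_*^n\le e^{CN}$, we get

$$\mathbb E Y^n\le(\mathbb E\tilde Y^n)^{1-\kappa}e^{C\kappa N},$$

and we conclude in the same way. ∎

## References

[1] M. Gabrié. Mean-field inference methods for neural networks. arXiv:1911.00890.

[2] G. Reeves, H. Pfister. The replica-symmetric prediction for compressed sensing with Gaussian matrices is exact. ISIT, 2016.

[3] J. Barbier, F. Krzakala, N. Macris, L. Miolane, L. Zdeborová. Optimal errors and phase transitions in high-dimensional generalized linear models. arXiv:1708.03395.

[4] M. Gabrié, A. Manoel, C. Luneau, J. Barbier, N. Macris, F. Krzakala, L. Zdeborová. Entropy and mutual information in models of deep neural networks. NeurIPS, 2018.

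[5] H.-B. Chen, J. Xia. Free energy of multi-layer generalized linear models. arXiv:2108.12615.

[6] OpenAI. The free energy of the Ising random perceptron; The free energy of the spherical random perceptron. Preprints, September 2026.

[7] H.-B. Chen, J.-C. Mourrat. On Hamilton-Jacobi equations and perceptron models. arXiv:2611.20870.

[8] F. Camilli, P. Contucci, F. Gerace, E. Mingione. Free energy of single-layer neural networks: General bounds beyond convexity and an exact Gaussian-mixture formula. arXiv:2612.04281.

[9] M. Talagrand. Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis. J. Stat. Phys. 126, 2007.

[10] A. Barra, F. Guerra, E. Mingione. Interpolating the Sherrington-Kirkpatrick replica trick. arXiv:1104.2080.

[11] H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine, J.-C. Mourrat. One-sided large deviations for the ground-state energy of spin glasses. arXiv:2603.06368.

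[12] Y. R. Pei. Upper deviations of the Sherrington-Kirkpatrick free energy: the fifth-order law and the onset of constrained Parisi measures. arXiv:2610.06480.

[13] J.-C. Mourrat. Hamilton-Jacobi equations for mean-field disordered systems. Ann. H. Lebesgue 4, 2021.

[14] H.-B. Chen, J.-C. Mourrat, J. Xia. Statistical inference of finite-rank tensors. Ann. H. Lebesgue 5, 2022.

[15] C. Dafermos. The second law of thermodynamics and stability. Arch. Rational Mech. Anal. 70, 1979.

[16] E. Arıkan. An inequality on guessing and its application to sequential decoding. IEEE Trans. Inf. Theory 42, 1996.

[17] B. Derrida. Random-energy model: an exactly solvable model of disordered systems. Phys. Rev. B 24, 1981.
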